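# Bulk Viscous Matter-dominated Universes: Structure Growth on All Scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bulk viscous matter has been rejected as a model of the dark sector on two grounds. Some parametrizations have no radiation or matter era, and a viscosity large enough to accelerate the expansion is believed to erase small-scale perturbations. We show that neither objection holds for the class as a whole. For Eckart fluids whose viscosity depends on both particle density and temperature, we find the necessary and sufficient condition for the adiabatic growing mode to have no pressure perturbation at any wavenumber. For each $-1<w\le-2/3$ this gives an explicit positive viscosity whose expansion history is exactly that of $w$CDM. Without radiation, the model has an exact relativistic growing mode with the same growth on all scales, baryons included. When the viscous fluid is the only source, a maximum principle shows that this mode is an attractor, uniformly in the wavenumber. As $w\to-1$ the growth approaches that of $\Lambda$CDM on all scales, although no Eckart fluid has such a mode on the exact $\Lambda$CDM background. An obstruction common to all parametrizations does appear, but at nonlinear turnaround.

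## 1 Introduction

An expanding fluid with bulk viscosity has a negative effective pressure. This has long been used to obtain inflationary solutions without a cosmological constant [1], and more recently to describe dark matter and dark energy by a single imperfect fluid [2].

Thermodynamically, the viscous pressure is the response of a medium driven out of equilibrium by a change of volume. In Eckart's theory [3] it equals $-\zeta\theta$, where $\theta$ is the expansion rate and $\zeta$ is a function of the local state. A simple fluid has two state variables, such as particle density and temperature. A homogeneous cosmology traces only a curve in this plane, so it does not fix how $\zeta$ varies across the curve. Perturbations do depend on that variation, and this is the freedom we shall use.

A model of the dark sector must provide a radiation era, a matter era in which structure grows, and late acceleration. Avelino et al. [4] examined $\zeta=\zeta_0+\zeta_1H+\zeta_2\ddot a/\dot a$ with dynamical systems methods. They found no conventional radiation or matter critical point, and a best-fit viscosity that is negative at early times. They left other parametrizations open. Later phase space studies found that the three eras exist for some choices and not for others [5, 6]. Most recently, Moreno et al. [7] treated all viscous pressures of the form $\Omega_\Pi(\Omega_m)$. They concluded that the admissible late attractor is that of a cosmological constant, and that viscosity acts on perturbations as a scale-dependent drag.

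The more serious objection concerns this drag. Li and Barrow [8] found that for $\zeta=\zeta(\rho)$ the density contrast and the gravitational potential are damped on small scales. They argued that the same should happen in any model that replaces the dark sector by bulk viscous matter. Velten and Schwarz [9] confirmed the damping for power laws. They also noticed that the excess integrated Sachs–Wolfe signal can be removed by setting $\delta\zeta=0$ by hand. The baryon spectrum can remain acceptable [10], and numerical work shows that a causal fluid with a very small sound speed can resemble $\Lambda$CDM [11].

A known cure for unified models is a vanishing rest-frame pressure perturbation. Such *silent* perturbations were postulated in [12] and occur in field theories [13]. Their growing mode is known in quadratures [14]. We know of no viscous fluid that has been shown to produce them.

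In this paper we determine all Eckart fluids with a silent growing mode and construct an explicit family of them. The family has the three required eras, obeys the local second law, and shows no damping of the growing mode on any scale. It answers the question left open in [4] and is a counterexample to the general expectation of [8].

Section 2 defines the model. Section 3 considers the expansion rate, the growth of structure and the second law. Section 4 proves the stability of the background and of the growing mode. Sections 5 and 6 contain the discussion and conclusions, and three appendices complete the proofs.

## 2 Cosmology of bulk viscous matter with a temperature-dependent viscosity

We set $8\pi G=c=1$ and $a=1$ today. A prime denotes $d/dN$, with $N=\ln a$. By an *Eckart fluid* we mean

$$T_{\mu\sigma}=(\rho+P)u_\mu u_\sigma+Pg_{\mu\sigma},\qquad P=p-\zeta\theta,\qquad \theta=\nabla_\mu u^\mu,\qquad \nabla_\mu(nu^\mu)=0, \tag{2.1}$$

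where $p(n,\rho)\ge0$ and $\zeta(n,\rho)>0$ are smooth. We assume $h\equiv\rho+P>0$. The other components are pressureless baryons and perfect-fluid radiation. There is no cosmological constant. In a flat Friedmann universe,

$$3H^2=\rho+\rho_B+\rho_r,\qquad n'=-3n,\qquad \rho'=-3h,\qquad h_t\equiv h+\rho_B+\tfrac43\rho_r=2H^2(1+q), \tag{2.2}$$

where $q$ is the deceleration parameter. Linear perturbations depend on the constitutive law only through the background and the two functions

$$B=\zeta\theta>0,\qquad \Gamma=\left(\frac{\partial P}{\partial\rho}\right)_{n,\theta}. \tag{2.3}$$

Consider a history without radiation and with a *matter-dominated past*, meaning that $a^3\rho$ has a positive limit and $P/\rho\to0$ as $a\to0$. Define

$$f=1-\frac Ha\int_0^a\frac{d\tilde a}{H},\qquad D=\int_0^a\frac{1-f}{\tilde a^3H^2}\,d\tilde a,\qquad \Sigma=h_tD-\frac{2f}{a^2}. \tag{2.4}$$

Differentiating and using $h_t'=-3h_t+P'$, we obtain

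$$f'+f=(1+q)(1-f),\qquad D'=\frac{1-f}{a^2H^2},\qquad \Sigma'+3\Sigma=P'D. \tag{2.5}$$

As $a\to0$ we have $f\to3/5$, $D\simeq\frac25(aH)^{-2}$ and $a^2\Sigma\to0$. Hence $0<f<1$, $D>0$, and

$$\Sigma=a^{-3}\int_{-\infty}^Na^3P'D\,dN. \tag{2.6}$$

Our explicit model has $p=0$ and $\rho=mn+\varepsilon$, where $\varepsilon=c_vnT$ is the internal energy density. Fix $-1<w\le-2/3$ and a reference $w$CDM history,

$$\bar\rho_m=\rho_{m0}a^{-3},\qquad \bar\rho_r=\rho_{r0}a^{-4},\qquad \bar\varepsilon=\varepsilon_0a^{-3(1+w)},\qquad 3\bar H^2=\bar\rho_m+\bar\rho_r+\bar\varepsilon, \tag{2.7}$$

where $\rho_m=mn+\rho_B$. The substitution $a=(n_0/n)^{1/3}$ turns barred quantities into functions of the local scalar $n$. The viscosity is

$$\zeta(n,\varepsilon)=\frac{|w|\,\bar\varepsilon(n)}{3\bar H(n)}\left(\frac{\bar\varepsilon(n)}{\varepsilon}\right)^{\nu(n)},\qquad \nu=\frac{\bar\varepsilon\,[D'+(q-2-3w)D]}{3\Sigma}. \tag{2.8}$$

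In the exponent, $q$, $D$ and $\Sigma$ are evaluated on (2.7) with $\rho_{r0}=0$ and $P=w\bar\varepsilon$. Thus $\nu$ depends on $n$ only through $\chi=\bar\varepsilon/(\bar\rho_m+\bar\varepsilon)$. Appendix B proves that

$$\nu(\chi)>-\tfrac12\quad(0\le\chi<1),\qquad \lim_{\chi\to1}\nu=-\tfrac12,\qquad \nu_m\equiv\nu(0)=\frac{(1+6w)(1-3w)}{18\,w\,(1+w)}. \tag{2.9}$$

For example, $\nu_m\approx10$ for $w=-0.9$ and $\nu_m\approx21$ for $w=-0.95$. In the matter era the viscosity therefore falls steeply with temperature.

## 3 Cosmological probes

### 3.1 Hubble expansion rate

For $\varepsilon=\bar\varepsilon$ and $H=\bar H$, eq. (2.8) gives $P=w\bar\varepsilon$. Hence (2.7) is an exact solution, radiation included. Its supernova distances and its $H(z)$ are those of $w$CDM.

To compare with $\Lambda$CDM, neglect radiation and use the same $H_0$ and $\Omega_{m0}$. Concavity gives $s^{|w|}-s\le1+w$ for $s=a^3\le1$. Therefore

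$$1\le\frac{H^2}{H^2_{\Lambda\rm CDM}}\le1+\eta_w,\qquad \eta_w=(1+w)\frac{1-\Omega_{m0}}{\Omega_{m0}},\qquad 0<a\le1. \tag{3.1}$$

### 3.2 Growth of structure

We use slices orthogonal to $u^\mu$, with lapse perturbation $\alpha$ and curvature perturbation $\mathcal R$. For a wavenumber $k\ne0$, put

$$K=\frac k{aH},\qquad \delta=\frac{\delta n}n,\qquad \vartheta=\frac{\delta\theta}\theta,\qquad Y=h\delta-\delta\rho,\qquad \kappa=\frac{3\rho_B+4\rho_r}{2H^2}.$$

The gauge-invariant variable $Y$ is the deficit of internal energy at fixed particle density. For any Eckart fluid, Appendix A gives

$$\delta'=-3\vartheta-3\alpha,\qquad Y'=-3Y+P'\delta+3\,\delta P,\qquad \alpha=-\delta P/h, \tag{3.2}$$

$$\vartheta'=(q-1)\vartheta-\tfrac13(K^2+\kappa)\alpha-\frac{\delta\rho+\rho_B\delta_B+2\rho_r\delta_r}{6H^2}, \tag{3.3}$$

$$\delta P=-\Gamma Y+\tfrac13\left[B(1+q)-P'\right]\delta-B\vartheta. \tag{3.4}$$

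The constraints are

$$\frac{2k^2}{a^2}\mathcal R=\delta\rho+\rho_B\delta_B+\rho_r\delta_r-6H^2\vartheta,\qquad \mathcal R'=\alpha+\frac{\rho_Bv_B+\frac43\rho_rv_r}{2H}, \tag{3.5}$$

where $v_B$ and $v_r$ are velocity potentials relative to the viscous fluid. No sub-horizon or quasi-static approximation has been made.

Now neglect radiation. Suppose that $\delta P=0$, $v_B=0$ and $\delta_B=\delta$, as in the adiabatic mode of cold dark matter. Then $\mathcal R$ is a constant $\mathcal R_0$, and (3.3) and (3.5) give $\delta''+(2-q)\delta'=K^2\mathcal R_0$. The only solution that vanishes at $a=0$ is

$$\delta=\delta_B=k^2\mathcal R_0D,\qquad \vartheta=-\delta'/3,\qquad Y=k^2\mathcal R_0\Sigma,\qquad \Phi=-f\mathcal R_0. \tag{3.6}$$

Here $\Phi=-a^2(\delta\rho+\rho_B\delta_B)/2k^2$ is the Newtonian potential. We call (3.6) the *silent mode*. It is the growing mode of [14], and it reduces to that of $\Lambda$CDM for constant $P$. The question is whether a viscous fluid can support it.

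**Theorem 1.** *Take any Eckart fluid, with or without baryons, on a radiation-free background with a matter-dominated past. The silent mode is a solution for one $k\neq0$ if and only if it is a solution for all $k$. This happens if and only if*

$$3\Gamma\,\Sigma=B\left[D'+(1+q)D\right]-P'D \tag{3.7}$$

*along the background. In particular:*

*(a) If $P'$ never vanishes, exactly one function $\Gamma(a)$ satisfies (3.7) for given $B(a)$. If also $P<0$, the history is realized by a fluid with $p=0$, $\zeta>0$ and a silent mode.*

*(b) If $P$ is constant, no Eckart fluid has a silent mode.*

*Proof.* Insert (3.6) with $\alpha=\delta P=v_B=0$. Equations (3.2) and the baryon equations (A.1) hold by (2.5). Equation (3.3) becomes $D''+(1-q)D'=f/(aH)^2$, which also follows from (2.5), and (3.5) holds by (2.4) and (2.5). The only remaining equation is (3.4). It is $k^2\mathcal R_0/3$ times (3.7), so the wavenumber drops out.

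In case (a), eq. (2.6) shows that $\Sigma\ne0$, so (3.7) determines $\Gamma$. Suppose $P<0$ and choose $m$ so that $mn_0=\lim_{a\to0}a^3\rho$. Then $(a^3\varepsilon)'=-3a^3P>0$, so $\varepsilon>0$. Denote the prescribed history by bars and take

$$\zeta=\frac{|\bar P|}{3\bar H}\left(\frac{\bar\varepsilon}{\varepsilon}\right)^{\nu},\qquad \nu=\frac{\Gamma\bar\varepsilon}{|\bar P|},$$

with $B=|\bar P|$ in (3.7). This fluid reproduces both the history and $\Gamma$.

In case (b), $\Sigma=0$, whereas the right side of (3.7) equals $B/(aH)^2>0$. ∎

For the model (2.8) we have $B=|w|\bar\varepsilon$, $P'=3(1+w)B$ and $\Gamma=|w|\nu$. Condition (3.7) is then exactly the definition of $\nu$. So, without radiation, **the viscosity (2.8) has an exact growing mode with scale-independent growth at every wavenumber**.

The function $D$ is a double integral containing two factors of $1/H$. Hence (2.4) and (3.1) give, for all $k$ and all $a\le1$, at equal $\mathcal R_0$,

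$$\frac1{1+\eta_w}\le\frac{\delta}{\delta_{\Lambda\rm CDM}}\le1,\qquad |\Phi-\Phi_{\Lambda\rm CDM}|\le\tfrac12\eta_w|\mathcal R_0|. \tag{3.8}$$

For $w=-0.99$ and $\Omega_{m0}=0.3$, the density contrast is within $2.4\%$ of its $\Lambda$CDM value on every scale.

### 3.3 Local second law of thermodynamics

The entropy production of an Eckart fluid is $\zeta\theta^2/T$. It is non-negative in every state of (2.8), so the sign problem found in [4] does not occur.

The same sign condition restricts nonlinear motion, whatever the parametrization.

**Proposition 2.** *In any solution with an Eckart fluid, let a curve everywhere orthogonal to $u^\mu$ join a point where $\theta\le0$ to a point where $P=-P_*<0$. If $\dot u^\mu$ is the four-acceleration and $l$ is proper length, then*

$$\int h\,|\dot u|\,dl\ge P_*. \tag{3.9}$$

*Proof.* At the first point $P=p-\zeta\theta\ge0$. Along the curve, with unit tangent $e^\mu$, Euler's equation gives $dP/dl=-h\,\dot u_\mu e^\mu$. Integration gives (3.9). ∎

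We return to this inequality in section 5.

## 4 Dynamical systems

### 4.1 Homogeneous model with baryons and radiation

Fix the viscosity (2.8) and consider an arbitrary flat expanding solution, with $a$ normalized by $n=n_0a^{-3}$. Write

$$\rho_m=b\,\bar\rho_m,\qquad \rho_r=r\,\bar\rho_r,\qquad \varepsilon=e^y\bar\varepsilon,\qquad z=\frac{\bar\rho_r}{3\bar H^2},$$

where $b$ and $r$ are arbitrary positive constants. The equation $\varepsilon'=-3\varepsilon+9\zeta H$ and the definitions of $\chi$ and $z$ give the autonomous system

$$\chi'=3|w|\chi(1-\chi),\qquad z'=-z(1-z)(1+3|w|\chi),\qquad y'=3|w|\left[\sqrt{\mathcal E}\,e^{-(\nu(\chi)+1)y}-1\right], \tag{4.1}$$

$$\mathcal E\equiv\frac{H^2}{\bar H^2}=r\,z+b\,(1-z)(1-\chi)+e^y(1-z)\chi. \tag{4.2}$$

The phase space is $[0,1]^2\times\mathbb R$. The reference history selects one orbit in the $(\chi,z)$ square. The three terms of (4.2), divided by $\mathcal E$, are $\Omega_r$, $\Omega_m$ and $\Omega_\varepsilon$. The effective equation of state is

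$$w_{\rm eff}=\tfrac13\Omega_r-|w|\sqrt{\mathcal E}\,e^{-(\nu+1)y}\,\Omega_\varepsilon .$$

At $\chi=0$ the Jacobian is triangular. With $\lambda_*=3|w|(\nu_m+1)>0$, the critical points are as follows.

| Point | $(\chi,z)$ | $y$ | Dominant term | $w_{\rm eff}$ | Eigenvalues |
|---|---|---|---|---|---|
| $P_r$ | $(0,1)$ | $\ln r/[2(\nu_m+1)]$ | $\Omega_r=1$ | $1/3$ | $-3w,\ 1,\ -\lambda_*$ |
| $P_m$ | $(0,0)$ | $\ln b/[2(\nu_m+1)]$ | $\Omega_m=1$ | $0$ | $-3w,\ -1,\ -\lambda_*$ |
| $P_a$ | $(1,0)$ | any | $\Omega_\varepsilon=1$ | $w$ | line of critical points |

A further critical point at $(\chi,z)=(1,1)$ is not approached by interior orbits. The conventional radiation and matter points are both present, and both attract in the viscous direction $y$.

**Theorem 3.** *Let $y=y_1$ at some time. Let $y_-$ and $y_+$ be the least and greatest of the numbers $0$, $\ln b$, $\ln r$ and $y_1$. The solution exists at all later times and satisfies $y_-\le y\le y_+$, so each density stays within a fixed factor of its $w$CDM value. Moreover $w_{\rm eff}\to w$. On the open set of data $y_1>\max(0,\ln b,\ln r)$, the solution also extends to $a\to0$, where $\Omega_r\to1$.*

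*Proof.* The quantity $\mathcal E$ is a convex combination of $r$, $b$ and $e^y$. If $y\ge\max(0,\ln b,\ln r)$, then $\mathcal E\le e^y$, and (2.9) gives

$$y'\le3|w|\left[e^{-(\nu+1/2)y}-1\right]\le0 .$$

Likewise $y'\ge0$ if $y\le\min(0,\ln b,\ln r)$. This proves the bounds and future existence.

As $N\to\infty$ we have $\chi\to1$, $z\to0$ and $\nu\to-1/2$. Since $y$ is bounded, $\Omega_\varepsilon\to1$ and $\sqrt{\mathcal E}e^{-(\nu+1)y}\to1$. Hence $w_{\rm eff}\to w$.

For the last claim, $-3|w|<y'\le0$ at all earlier times. The solution therefore extends to $a\to0$ with $\varepsilon=O(a^{-3})$, and radiation dominates. ∎

### 4.2 Stability of the growing mode

In this subsection the viscous fluid is the only source of gravity, as in the analytic treatment of [8]. Define

$$A=\frac{fP'}{1+q},\qquad \Gamma_*=\Gamma-\frac B{6H^2}+\frac{P'}{3h_t}.$$

Using $h_tD=\Sigma+2f/a^2$, condition (3.7) becomes

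$$3\Gamma_*\Sigma=\frac{B-A}{a^2H^2}. \tag{4.3}$$

Eliminate $\vartheta$ by (3.5), and substitute $\delta=(\delta\rho+Y)/h$. For any Eckart fluid, the perturbation equations are then

$$\begin{aligned}
h\,\mathcal R'&=\Gamma_*Y+\frac{P'}{3h}\,\delta\rho-\frac13BK^2\mathcal R,\\
Y'&=-3\Big(1+\Gamma-\frac B{6H^2}\Big)Y+BK^2\mathcal R,\\
\delta\rho'&=-(4+q)\,\delta\rho+hK^2\mathcal R .
\end{aligned} \tag{4.4}$$

Assume (3.7) and $\Sigma\neq0$, and measure each variable in units of the silent mode:

$$x_1=\mathcal R,\qquad x_2=\frac Y{k^2\Sigma},\qquad x_3=\frac{a^2\delta\rho}{2k^2f}=-\frac\Phi f .$$

Since $x_1=x_2=x_3=1$ is a solution, (4.3) and (4.4) give

$$\begin{aligned}
x_1'&=\frac{K^2}{3h}\left[(B-A)(x_2-x_1)+A(x_3-x_1)\right],\\
x_2'&=\frac B{a^2H^2\Sigma}(x_1-x_2),\\
x_3'&=\frac{1+q}f(x_1-x_3).
\end{aligned} \tag{4.5}$$

The coefficients are real, so we may take the $x_j$ real.

**Theorem 4.** *Suppose that (3.7) holds and that $0<A\le B$ throughout the history. This is the case for the model (2.8). For every $k$ and every solution, $x_+=\max_jx_j$ never increases and $x_-=\min_jx_j$ never decreases. Moreover,*

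$$(x_+-x_-)(N)\le(x_+-x_-)(N_1)\exp\Big(-\int_{N_1}^N\gamma\,dN\Big),\qquad \gamma=\min\Big\{\frac B{a^2H^2\Sigma},\frac{1+q}f\Big\}. \tag{4.6}$$

*The rate $\gamma>0$ is independent of $k$. Both $-\Phi/f$ and $\delta/(k^2D)$ lie in $[x_-,x_+]$.*

*Proof.* We use the comparison argument for cooperative systems [15]. Since $A>0$, we have $P'>0$ and hence $\Sigma>0$. All couplings in (4.5) are therefore non-negative, and we can write

$$x_j'=\gamma(x_1-x_j)+\sum_lc_{jl}(x_l-x_j),\qquad c_{jl}\ge0 .$$

The functions $x_\pm$ are locally Lipschitz. Evaluating the equation on an extremal component gives, almost everywhere,

$$x_+'\le\gamma(x_1-x_+)\le0,\qquad x_-'\ge\gamma(x_1-x_-)\ge0 .$$

Subtracting and integrating gives (4.6).

The identities $h\delta=k^2(\Sigma x_2+2fx_3/a^2)$ and $hD=\Sigma+2f/a^2$ show that $\delta/(k^2D)$ is a convex combination of $x_2$ and $x_3$. The inequality $0<A<B$ for (2.8) is proved in Appendix B. ∎

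In the matter era of (2.8), the two entries in $\gamma$ tend to $5(1-3w)/[6(1+w)]$ and $5/2$, and the second is the smaller. Departures from the silent mode thus die out at the relative rate $a^{-5/2}$ or faster. This is the rate at which the decaying mode of cold dark matter becomes negligible. It also follows from (4.6) that the silent mode is the only solution whose $x_j$ remain bounded as $a\to0$.

Two other classes of history behave differently.

1. **$P'<0$ throughout.** Then $\Sigma<0$. In the limit $k\to0$, $x_1$ is constant and $x_2-x_1$ grows at the rate $B/(a^2H^2|\Sigma|)$. The silent mode is unstable at long wavelengths.

2. **Constant $P$.** Equations (3.2) and (3.5) show that $\mathcal R_*=\mathcal R+Y/3h$ is conserved. The first equation in (4.4) becomes
$$\mathcal R'=3\Gamma_*(\mathcal R_*-\mathcal R)-\frac{BK^2}{3h}\mathcal R .$$
For fixed initial values of $\mathcal R$ and $\mathcal R_*$, one has $\mathcal R=O(k^{-2})$ at any later time as $k\to\infty$. On the exact $\Lambda$CDM background, the damping found in [8] therefore occurs for every Eckart fluid.

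### 4.3 Perturbations with baryons, radiation and an inexact exponent

Because $\delta P$ enters (3.3) multiplied by $K^2$, one might expect a small error in (3.7) to be amplified without limit on small scales. It is not. Define

$$U=K^2Hv_B-3\vartheta,\qquad W=KHv_r-\frac{3K\vartheta}{1+K^2},\qquad \mathbf X=(\vartheta,\ \delta,\ Y/\bar\varepsilon,\ \delta_B,\ U).$$

**Theorem 5.** *Fix $w$, $\rho_{m0}$, $\varepsilon_0$, the baryon fraction and an interval $I=[N_1,N_2]$. Include radiation, replace $\nu$ in (2.8) by $\nu+\Delta\nu(n)$, and perturb the solution (2.7). Assume that $\eta\equiv\max_I(\Omega_r+|\Delta\nu|)\le1/2$. Let $\mathbf X_s$ be any multiple of the silent mode of the model with $\eta=0$. Then*

$$\max_I|\mathbf X-\mathbf X_s|\le C\Big[|\mathbf X-\mathbf X_s|+\eta\,\big(|\mathbf X|+|\delta_r|+|W|\big)\Big]_{N=N_1}, \tag{4.7}$$

*with $C$ independent of $k$ and $\eta$.*

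The proof is in Appendix C. Nearly scale-independent growth thus persists in a neighbourhood of the exponent (2.8), and the size of that neighbourhood does not shrink as $k\to\infty$.

## 5 Discussion

Theorems 1 and 4 separate the accelerating histories according to the behaviour of the tension $-P$.

| Tension $-P$ | Silent mode |
|---|---|
| Decreasing | Exists for exactly one $\Gamma(a)$; attracts on all scales if $A\le B$ |
| Constant | Does not exist; small scales are damped |
| Increasing | Exists for exactly one $\Gamma(a)$; unstable at long wavelengths |

The mechanism is thermal feedback. An overdense region expands more slowly than the background, which by itself would reduce its tension. When the tension is decreasing, that region is also colder than the background was at the same particle density, since $Y>0$. For $\nu>0$ it is therefore more viscous, and the two effects can cancel. Both are proportional to $k^2\mathcal R_0$, so a single function of time cancels them on all scales. As $w\to-1$ the temperature difference disappears, and the required exponent diverges as $\nu_m\simeq10/[9(1+w)]$.

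This also explains why one-variable laws did not show the effect. For $p=0$ and $\zeta=\zeta(\rho)$, the condition $\delta P=0$ reads $(d\ln\zeta/d\rho)\,\delta\rho=-\vartheta$. On the mode (3.6) it forces $d\ln\zeta/d\ln\rho\to1/3$ as $a\to0$. Then $|P|/\rho=a^{1/2+o(1)}$, far from the $a^3$ behaviour of $\Lambda$CDM. The calculations of [8, 9] are therefore unaffected, but they do not extend to viscous matter in general. Our model also lies outside the ansatz of [7].

The result has four limitations.

1. **Origin of the viscosity.** Equation (2.8) is reconstructed from the desired history. Temperature-dependent viscosities have been derived from particle models [16], but we offer no such derivation. The fluid is far from equilibrium, and a gas of point particles with contact collisions cannot have a negative pressure [17].

2. **Causality.** Eckart's theory is acausal and is unstable in boosted frames [18]. Our stability statements refer to the rest-frame slicing used in the cosmological literature.

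3. **The radiation era.** The background results include radiation exactly, but the silent mode is exact only without it. Theorem 5 controls the error once $\Omega_r$ is small. At earlier times the viscous force carries the factor $(1+K^2)\varepsilon/h$, and $\varepsilon/h$ is of order $10^{-10}$ at equality for $w$ near $-1$. We expect a negligible effect on observable scales, but we have not computed microwave background spectra or fitted data.

4. **Nonlinear collapse.** Proposition 2 shows that no Eckart fluid under tension can turn around in free fall. As an estimate, $|P|/h\approx2$ today. If $h$ stays below ten times its mean, (3.9) requires $\int|\dot u|\,dl\gtrsim0.2$, whereas the potentials of observed structures are of order $10^{-5}$. This suggests that nonlinear structure differs strongly from that of cold dark matter, although it does not solve the collapse problem. Related difficulties of unified models are discussed in [19].

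## 6 Conclusion

We have found the necessary and sufficient condition (3.7) for an Eckart fluid to have a silent growing mode. It leads to the positive viscosity (2.8), which reproduces the $w$CDM expansion exactly and has conventional radiation and matter critical points. Its growing mode is scale independent, stable uniformly in the wavenumber, and arbitrarily close to that of $\Lambda$CDM for $w$ near $-1$.

Bulk viscous matter therefore cannot be excluded as a class by its phase space, by the sign of its entropy production, or by the damping of linear perturbations. A general exclusion must use other evidence, and (3.9) points to nonlinear collapse.

## Appendix A: The perturbation equations

Take

$$ds^2=-(1+2\alpha)dt^2+2\partial_i\beta\,dt\,dx^i+a^2(1+2\mathcal R)\,d\mathbf x^2,$$

with slices orthogonal to $u^\mu$ [20]. The four-acceleration is $\partial_i\alpha$ and the scalar curvature of the slices is $4k^2\mathcal R/a^2$. For a scalar $F$, the perturbation of the proper-time derivative $dF/d\tau$ is $\partial_t\delta F-\alpha\,\partial_tF$.

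Euler's equation gives $\alpha=-\delta P/h$. The laws $dn/d\tau=-n\theta$ and $d\rho/d\tau=-h\theta$ give

$$\delta'=-3\vartheta-3\alpha,\qquad \delta\rho'=-3\delta\rho-3h\vartheta .$$

With $h'=-3h+P'$, these yield (3.2).

The linearized Raychaudhuri equation is

$$\partial_t\delta\theta-3\dot H\alpha+2H\delta\theta=-\frac{k^2}{a^2}\alpha-\frac12\left(\delta\rho+3\delta P+\rho_B\delta_B+2\rho_r\delta_r\right).$$

Substituting $\dot H=-h_t/2$ and $\delta\theta=3H\vartheta$ gives (3.3).

Let $P_n=(\partial P/\partial n)_{\rho,\theta}$. Differentiating the constitutive law in the perturbation and along the background gives

$$\delta P=nP_n\delta+\Gamma\delta\rho-B\vartheta,\qquad P'=-3nP_n-3\Gamma h+B(1+q).$$

Eliminating $P_n$ gives (3.4).

The conservation laws of baryons and radiation are

$$\delta_B'=-3\vartheta-3\alpha+K^2Hv_B,\qquad Hv_B'=-\alpha, \tag{A.1}$$

$$\delta_r'=-4\vartheta-4\alpha+\tfrac43K^2Hv_r,\qquad Hv_r'=Hv_r-\alpha-\tfrac14\delta_r. \tag{A.2}$$

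Equations (3.2)–(3.4), (A.1) and (A.2) form a closed system. The first equation of (3.5) is the Hamiltonian constraint, which determines $\mathcal R$. Differentiating it with the evolution equations gives the second, which is the momentum constraint.

## Appendix B: The exponent $\nu(\chi)$

On the radiation-free reference history, $1+q=\frac32(1+w\chi)$ and

$$\frac AB=\frac fF,\qquad F\equiv\frac{1+w\chi}{2(1+w)}>\frac12 .$$

We show that $f<F$. Since $q<1/2$, integrating (2.5) gives

$$1-f=\int_{-\infty}^N\exp\Big(-\int_{\tilde N}^N(2+q)\,dN\Big)d\tilde N>\frac25 .$$

So $f<3/5$, while $F\to1/[2(1+w)]\ge3/2$ as $a\to0$. Suppose that $f=F$ for a first time. Then $1/2<F<3/5$ and $f'\ge F'$ there. But $3(1+w)\le1$, so

$$f'=3(1+w)F(1-F)-F\le\tfrac14-F,\qquad F'=-\tfrac32|w|\chi(2F-1)\ge\tfrac32-3F .$$

Hence $f'-F'\le2F-\frac54<0$, a contradiction. This proves $0<A<B$.

With $\Gamma=|w|\nu$, identity (4.3) reads

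$$\nu=\frac\chi2-\frac{(1+w)\chi}{1+w\chi}+\frac{B-A}{3|w|a^2H^2\Sigma}. \tag{B.1}$$

The last term is positive and $(1+w)/(1+w\chi)\le1$. Therefore $\nu>-\chi/2>-1/2$.

By (2.6),

$$\frac\Sigma B=3(1+w)\,a^{3w}\int_{-\infty}^Na^{-3w}D\,dN .$$

This is bounded away from zero at late times, because $D$ increases. Since $aH\to\infty$, the last term of (B.1) tends to zero and $\nu\to-1/2$.

As $a\to0$ we have $A/B\to\frac65(1+w)$ and $\Sigma/B\simeq3(1+w)D/(1-3w)$. Substitution in (B.1) gives $\nu_m$. Near $a=0$, each integrand in (2.4) and (2.6) is a power of $a$ times a convergent series in $\bar\varepsilon/\bar\rho_m$. Hence $\nu$ is analytic at $\chi=0$, which justifies the linearization in section 4.1.

## Appendix C: Proof of Theorem 5

We first prove an estimate for systems on $I$ of the form

$$\vartheta'=-\lambda(\vartheta-\ell\cdot Z-s_0)+L_1(\vartheta,Z)+s_1,\qquad Z'=JZ+L_2(\vartheta,Z)+s_2. \tag{C.1}$$

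Here $\lambda\ge0$, the matrix $J$ is real and antisymmetric, and $\ell$ and the linear maps $L_1,L_2$ are bounded.

Let $M(N)=\max_{[N_1,N]}|Z|$. The matrix $J$ does not change $|Z|$, so

$$M(N)\le|Z(N_1)|+\int_{N_1}^N\big[C(|\vartheta|+|Z|)+|s_2|\big]\,dN .$$

The relaxation kernel $\lambda\,e^{-\int\lambda}$ has integral at most one. Variation of constants therefore gives

$$|\vartheta(N)|\le|\vartheta(N_1)|+CM(N)+\max_I|s_0|+\int_{N_1}^N\big[C(|\vartheta|+|Z|)+|s_1|\big]\,dN .$$

Combining the two inequalities and applying Grönwall's lemma, we obtain

$$\max_I(|\vartheta|+|Z|)\le C\Big[|\vartheta(N_1)|+|Z(N_1)|+\sum_j\max_I|s_j|\Big], \tag{C.2}$$

with $C$ independent of $\lambda$ and $J$.

Now take $Z=(\delta,\ Y/\bar\varepsilon,\ \delta_B,\ U,\ \tfrac{\sqrt3}4\delta_r,\ W)$. Equation (3.4) becomes

$$\alpha=\frac Bh(\vartheta-\ell\cdot Z),\qquad \ell\cdot Z=-(\nu+\Delta\nu)\frac Y{\bar\varepsilon}+\frac{q-2-3w}3\,\delta .$$

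So (3.3) has the form (C.1) with $\lambda=(K^2+\kappa)B/3h$. Equations (3.2) do not contain $k$. Neither do the baryon equations, which become

$$\delta_B'=U-3\alpha,\qquad U'=(q-1)U+\kappa\alpha+\frac{\delta\rho+\rho_B\delta_B+2\rho_r\delta_r}{2H^2}.$$

For radiation, (A.2) gives $(KHv_r)'=-K(\alpha+\delta_r/4)$. Using (3.3) and $K'=qK$, we find

$$\delta_r'=\tfrac43KW+\dots,\qquad W'=-\tfrac14K\delta_r+\frac{K(\kappa-1)}{1+K^2}\,\alpha+\dots,$$

where the omitted terms have coefficients bounded uniformly in $k$. The two terms proportional to $K$ form the antisymmetric block $J$. Hence (C.2), with $s_j=0$, bounds the full solution by its initial data, uniformly in $k$.

Finally, subtract $\mathbf X_s$ from the five matter equations. The coefficients $\ell$, $q$, $\kappa$ and $H$ differ from their $\eta=0$ values by $O(\eta)$. Since $\alpha=0$ on the silent mode of that model, the difference $\mathbf X-\mathbf X_s$ satisfies (C.1) with $J=0$ and

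$$s_0=O(\eta|\mathbf X_s|),\qquad s_1,s_2=O\big(\eta|\mathbf X_s|+\eta|\delta_r|\big).$$

The only source proportional to $K^2$ is $\lambda s_0$, and (C.2) is independent of $\lambda$. The previous step bounds $\delta_r$, and

$$\max_I|\mathbf X_s|\le C|\mathbf X_s(N_1)|\le C\big(|\mathbf X|+|\mathbf X-\mathbf X_s|\big)_{N_1}.$$

A second application of (C.2) gives (4.7). ∎
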